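\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\vf}{\mathbf{v}}
\newcommand{\wf}{\mathbf{w}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Cns}{\mathcal{C}^{\mathrm{ns}}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Sp}{\mathcal{S}_{(1,d-1)}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lat}{Lat}
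\DeclareMathOperator{\GL}{GL}

\title{Short proofs for matroid liftability and scene analysis\\ by counting parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dewar, Liwski, Lundqvist and Mohammadi characterised the liftable and the generically realisable matroids in terms of Oxley--Wang derived matroids. For paving matroids they turned both characterisations into sparsity conditions. We give short, self-contained proofs of these theorems in full generality. The two characterisations, and the accompanying lattice theorem, are read off from one correspondence between liftings and flats. The sparsity condition comes from counting the parameters of a single minimal dependence among circuit vectors. This count replaces the duality and matching arguments of earlier proofs, and it also yields Whiteley's picture theorem for uniform hypergraphs.

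Finally, we show that the same authors' description of the derived matroid of a sparse paving matroid with maximally intersecting circuits is incorrect as stated, and we prove a corrected version by a similar count.
\end{abstract}

\section{Introduction}\label{sec:intro}

One way to realise a matroid is to realise its truncation first and then add a coordinate. Let $M$ be a matroid of rank $d$ on $[n]$. Its \emph{realisation space} $\Gamma_M$ consists of the complex $d\times n$ matrices with column matroid $M$. Its \emph{circuit variety} $V_{\Ccal(M)}$ consists of the complex $d\times n$ matrices in which every dependent set of $M$ indexes dependent columns. The \emph{truncation} $T(M)$ is the matroid of rank $d-1$ obtained by declaring the bases of $M$ dependent. Extending earlier work on paving matroids, Dewar, Liwski, Lundqvist and Mohammadi~\cite{DLLM} introduced the following notions.

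\begin{definition}
Suppose that $T(M)$ is realisable. For $\vf\in\Gamma_{T(M)}$ and $z\in\CC^n$, let $\vf^z$ be the matrix $\vf$ with the row $z$ appended. We call $\vf^z$ a \emph{lifting} of $\vf$, and call it \emph{non-trivial} if it has rank $d$. The matroid $M$ is
\begin{enumerate}[label=(\roman*),noitemsep]
\item \emph{liftable} if $V_{\Ccal(M)}$ contains a non-trivial lifting of each $\vf\in\Gamma_{T(M)}$;
\item \emph{generically realisable} if $\Gamma_M$ contains a lifting of each generic $\vf\in\Gamma_{T(M)}$.
\end{enumerate}
\end{definition}

Each circuit of a realised matroid supports a linear dependence, and these dependences form a matroid of their own, the \emph{Oxley--Wang derived matroid}~\cite{OW}. The generic points of the irreducible components of $\Gamma_N$ give the \emph{generic} derived matroids $\delta_1N,\ldots,\delta_kN$ of a realisable matroid $N$; see Section~\ref{sec:prelim} for details. We write $\Cns(M)$ for the set of non-spanning circuits of $M$, and $V(B)$ for the union of a family of sets $B$.

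\subsection{Our contribution}

Theorems~\ref{thm:A}--\ref{thm:E} below are due to~\cite{DLLM}, whose lettering we keep. Our main concern is the liftability criterion, Theorem~\ref{thm:B}, together with its combinatorial form, Theorem~\ref{thm:D}. The proofs of these five theorems use only linear algebra and the basic properties of generic points and transcendence degree. No result of~\cite{DLLM} is assumed.

\subsubsection{The lattice of 1-elevations}

A \emph{1-elevation} of $N$ is a matroid whose truncation is $N$. Under the weak order, $N$ and its 1-elevations form a lattice $\Lat(N)$~\cite{Crapo70}. As in~\cite{DLLM}, the liftable and generically realisable members of $\Lat(N)$ are understood to be different from $N$. For $\vf\in\Gamma_N$, let $L_\vf$ be the set of 1-elevations $M$ for which $V_{\Ccal(M)}$ contains a non-trivial lifting of $\vf$.

\begin{introthm}[Lattice structure]\label{thm:A}
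For a realisable matroid $N$, the liftable members of $\Lat(N)$ form an upwards-closed set and the generically realisable members form a join-closed set. If $L_\vf$ is the same for all generic $\vf\in\Gamma_N$, as happens when $\Gamma_N$ is irreducible, then every minimal liftable member of $\Lat(N)$ is generically realisable.
\end{introthm}

This theorem has a separate proof in~\cite[Section~4]{DLLM}. Here it is a corollary of the next two.

\subsubsection{Liftability and Oxley--Wang matroids}

In the next two statements, $M$ is a matroid of rank $d$ on $[n]$ whose truncation is realisable, with generic derived matroids $\delta_1T(M),\ldots,\delta_kT(M)$.

\begin{introthm}[Liftability]\label{thm:B}
The matroid $M$ is liftable if and only if $\Cns(M)$ has rank at most $n-d$ in every $\delta_iT(M)$.
\end{introthm}

\begin{introthm}[Generic realisability]\label{thm:C}
The matroid $M$ is generically realisable if and only if $\Cns(M)$ is a flat of every $\delta_iT(M)$.
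\end{introthm}

Both follow from the fact that the liftings of a realisation are classified by the flats of its derived matroid. This idea is not ours. In the language of hyperplane arrangements it goes back to Crapo~\cite{Crapo84} and was developed by Chen, Fu and Wang~\cite{CFW,FW}. It is also the content of~\cite[Proposition~3.6 and Lemma~5.7]{DLLM}. What we shorten is the passage from one realisation to all of them. A single determinantal formula, valid on the whole realisation space, replaces the local charts of~\cite[Lemma~3.2]{DLLM}. The analysis of the elevation lattice on which the proof of Theorem~\ref{thm:C} rests there~\cite[Proposition~4.13 and Corollary~4.16]{DLLM} is not needed.

\subsubsection{Paving matroids and scene analysis}

A matroid of rank $d$ is \emph{paving} if none of its circuits has fewer than $d$ elements, and \emph{sparse paving} if its dual is paving too. A family $E$ of $d$-subsets of $[n]$ is \emph{$(1,d-1)$-sparse} if $|B|\le|V(B)|-d+1$ for all non-empty $B\subseteq E$. These families are the independent sets of a matroid $\Sp$. The family $E$ is \emph{$(1,d)$-sparse} if $|B|\le|V(B)|-d$ for all $B\subseteq E$ with $|B|\ge2$. We write $\Ccal_d(M)$ for the set of $d$-element circuits of $M$.

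\begin{introthm}[Liftable paving matroids]\label{thm:D}
A paving matroid $M$ of rank $d$ on $[n]$ is liftable if and only if $\Ccal_d(M)$ has rank at most $n-d$ in $\Sp$.
\end{introthm}

\begin{introthm}[Generically realisable paving matroids]\label{thm:E}
A paving matroid $M$ of rank $d$ on $[n]$ is generically realisable if and only if $\Ccal_d(M)$ is a flat of $\Sp$. When $M$ is sparse paving and $d\ge2$, this holds if and only if $\Ccal_d(M)$ is $(1,d)$-sparse.
\end{introthm}

The substance of these theorems is that $\Sp$ is the generic derived matroid of the uniform matroid $U_{d-1,n}$. This was proved by Crapo~\cite[Section~6]{Crapo85} and, in the setting of scene analysis, by Whiteley~\cite{Whiteley}. Crapo's theorem is derived in~\cite{Kumar} from Hall's marriage theorem and an identity between complementary minors. Of the two proofs in~\cite{DLLM}, one quotes Whiteley's theorem. The other passes to realisations of the dual matroid with prescribed supports, and then uses the generic representation of transversal matroids and Hall's theorem.

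Our proof (Theorem~\ref{thm:uniform}) uses no duality, matchings or induction, and it does not presuppose that $\Sp$ is a matroid. We take a minimal dependent set $B$ of circuit vectors and describe the realisation in terms of these vectors. A generic realisation cannot be described by fewer numbers than it has entries, and this inequality says precisely that $B$ violates the sparsity count. Dimension counts have been used to obtain sparsity conditions before, notably by Martin~\cite{Martin} and by Develin, Martin and Reiner~\cite{DMR}, but we are not aware of an earlier use of this one.

\subsubsection{Sparse paving matroids with maximally intersecting circuits}

A sparse paving matroid $M$ on $[n]$ has \emph{maximally intersecting circuits} if $c\cup c'=[n]$ for all distinct $c,c'\in\Cns(M)$. Theorem~F of~\cite{DLLM} describes the bases of the generic derived matroid of such a matroid. That description fails on six elements (Example~\ref{ex:counter}), and we replace it as follows. Call a set $B$ of circuits of $M$ \emph{overfull} if $|B|>|V(B)|-\rk_M V(B)$. Say that $B$ \emph{encloses} a circuit $c$ if $c\subseteq V(B)$ and $|B|=|V(B)|-\rk_M V(B)$.

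\begin{introthm}[Corrected description]\label{thm:F}
A sparse paving matroid $M$ with maximally intersecting circuits is realisable and has a unique generic derived matroid $\delta M$. A set $A$ of circuits of $M$ is independent in $\delta M$ if and only if
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item no subset of $A$ is overfull, and
\item no non-spanning circuit of $M$ is enclosed by two disjoint subsets of $A$.
\end{enumerate}
\end{introthm}

\subsection{Structure of paper}

Section~\ref{sec:prelim} fixes terminology. We prove Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:flats}, Theorem~\ref{thm:A} in Section~\ref{sec:lattice}, and Theorems~\ref{thm:D} and~\ref{thm:E} and the picture theorem in Section~\ref{sec:paving}. Section~\ref{sec:family}, on which nothing else depends, contains the counterexample and the proof of Theorem~\ref{thm:F}.

\section{Preliminaries}\label{sec:prelim}

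\subsection{Matroid terminology}

We write $\Ccal(M)$ for the set of circuits of $M$. The non-spanning circuits are those with at most $\rk(M)$ elements. In the \emph{weak order}, $M\le M'$ means that every dependent set of $M'$ is dependent in $M$.

Let $N$ have rank $d-1$ and let $M$ be a 1-elevation of $N$. The two matroids agree on sets with fewer than $d$ elements, and all larger sets are dependent in $N$. Hence
\begin{equation}\label{eq:ns}
\Cns(M)=\{c\in\Ccal(N): c\text{ is dependent in }M\}.
\end{equation}
This set contains $\Cns(N)$. It is a proper subset of $\Ccal(N)$, because the bases of $M$ are circuits of $N$. A set is dependent in $M$ exactly when it has more than $d$ elements or contains a member of $\Cns(M)$. So $\Cns(M)$ determines $M$, and any two 1-elevations satisfy
\begin{equation}\label{eq:order}
M\le M'\iff\Cns(M)\supseteq\Cns(M').
\end{equation}

\subsection{Circuit vectors}

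Let $N$ be a matroid on $[n]$ and let $\vf\in\Gamma_N$. For each $c\in\Ccal(N)$, the kernel of $\vf$ contains a \emph{circuit vector} $r_c$ with support $c$, unique up to scaling. The derived matroid $\delta(\vf)$ is the matroid on $\Ccal(N)$ represented by these vectors. The fundamental circuits of a basis give $n-\rk(N)$ independent circuit vectors. Thus the circuit vectors span $\ker\vf$, and $\delta(\vf)$ has rank $n-\rk(N)$.

The vectors of $\ker\vf$ supported in a set $X$ form a space of dimension $|X|-\rk_NX$. Therefore
\begin{equation}\label{eq:nullity}
|B|\le|V(B)|-\rk_NV(B)\qquad\text{whenever $B$ is independent in $\delta(\vf)$.}
\end{equation}

\subsection{Generic realisations}

A point $\wf$ of an irreducible component $W$ of $\Gamma_N$ is \emph{generic} if every polynomial over $\QQ$ that vanishes at $\wf$ vanishes on $W$. Generic points exist, since $W$ is not a countable union of proper closed subsets.

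\begin{lemma}\label{lem:generic}
Let $W$ be an irreducible component of $\Gamma_N$, and let $\vf,\wf\in W$ with $\wf$ generic. Then every independent set of $\delta(\vf)$ is independent in $\delta(\wf)$.
\end{lemma}

\begin{proof}
For each circuit $c$, fix $e\in c$ and a basis $I\supseteq c\setminus\{e\}$ of $N$. In any realisation, the only dependence among the columns $I\cup\{e\}$ is $r_c$, up to scaling. By Cramer's rule we may take its entries to be the signed maximal minors of these columns. Each minor of the matrix of circuit vectors is then one integer polynomial on all of $\Gamma_N$. If it is non-zero at $\vf$, it is non-zero at $\wf$.
\end{proof}

In particular, all generic points of the $i$-th component have the same derived matroid. This is the matroid $\delta_iN$.

We count parameters by means of two elementary facts. First, a field generated over $\QQ$ by $q$ numbers contains at most $q$ algebraically independent elements. Second, suppose that a matrix over a field $K\subseteq\CC$ has a $q$-dimensional kernel. This kernel has a basis over $K$, so the entries of any complex vector in it lie in a field generated over $K$ by $q$ numbers.

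\section{Describing liftings via flats}\label{sec:flats}

Fix a matroid $N$ of rank $d-1$ on $[n]$ and a realisation $\vf\in\Gamma_N$. For $z\in\CC^n$ set
\[
F(z):=\{c\in\Ccal(N): z\cdot r_c=0\},
\]
where the dot denotes the standard bilinear form. Since $\ker\vf^z=\ker\vf\cap z^\perp$, we have
\begin{equation}\label{eq:Fz}
F(z)=\{c\in\Ccal(N): c\text{ is dependent in }\vf^z\}.
\end{equation}

\begin{lemma}\label{lem:flats}
The sets $F(z)$ are exactly the flats of $\delta(\vf)$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item the lifting $\vf^z$ is non-trivial if and only if the flat $F(z)$ is proper;
\item if $F(z)$ is proper and contains $\Cns(N)$, then $\vf^z$ realises a 1-elevation of $N$ whose set of non-spanning circuits is $F(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $F(z)$ indexes the circuit vectors in the subspace $z^\perp$, so it is a flat. Conversely, let $F$ be a flat and put $Z=\{r_c:c\in F\}^\perp$. For each circuit $e\notin F$, the subspace $Z\cap r_e^\perp$ of $Z$ is proper. Any $z\in Z$ outside these finitely many subspaces has $F(z)=F$.

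(i) The lifting is trivial exactly when $z$ lies in the row space $(\ker\vf)^\perp$ of $\vf$. As the circuit vectors span $\ker\vf$, this means that $F(z)=\Ccal(N)$.

(ii) The matrix $\vf^z$ has rank $d$. Independent sets of $N$ stay independent in $\vf^z$. A dependent set of $N$ with fewer than $d$ elements contains a member of $\Cns(N)$, and so stays dependent. Thus $\vf^z$ realises a 1-elevation of $N$, and we conclude by comparing \eqref{eq:ns} with \eqref{eq:Fz}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $N=T(M)$ and $\vf\in\Gamma_N$. Any $d+1$ columns of $\vf^z$ are dependent, so by \eqref{eq:Fz} we have $\vf^z\in V_{\Ccal(M)}$ if and only if $\Cns(M)\subseteq F(z)$. By Lemma~\ref{lem:flats}, a non-trivial lifting of this kind exists if and only if $\Cns(M)$ lies in a proper flat of $\delta(\vf)$. Since $\delta(\vf)$ has rank $n-d+1$, this says that
\begin{equation}\label{eq:Lv}
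M\in L_\vf\iff\rk_{\delta(\vf)}\Cns(M)\le n-d.
\end{equation}
By Lemma~\ref{lem:generic}, the maximum of this rank over $\Gamma_N$ is $\max_i\rk_{\delta_iN}\Cns(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $N=T(M)$ and $\vf\in\Gamma_N$. If $\vf^z$ realises $M$, then $\Cns(M)=F(z)$ by \eqref{eq:ns} and \eqref{eq:Fz}, so $\Cns(M)$ is a flat of $\delta(\vf)$. If $\Cns(M)$ is a flat, then it equals some $F(z)$, and $\vf^z$ realises $M$ by Lemma~\ref{lem:flats}(ii). Now let $\vf$ range over the generic realisations.
\end{proof}

\section{Lattice properties}\label{sec:lattice}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Moving up in $\Lat(N)$ shrinks $\Cns(M)$, by \eqref{eq:order}. It therefore preserves liftability, by Theorem~\ref{thm:B}.

Let $M_1,M_2$ be generically realisable. By Theorem~\ref{thm:C}, the set $F=\Cns(M_1)\cap\Cns(M_2)$ is a proper flat of every $\delta_iN$, and it contains $\Cns(N)$. Lemma~\ref{lem:flats} gives a 1-elevation $M$ with $\Cns(M)=F$. It is the join of $M_1$ and $M_2$ by \eqref{eq:order}, and it is generically realisable by Theorem~\ref{thm:C}.

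Finally, suppose that $L_\vf$ is the same for all generic $\vf$; by \eqref{eq:Lv} this holds if $\Gamma_N$ is irreducible. By \eqref{eq:Lv} and Theorem~\ref{thm:B}, this common set is the set of liftable 1-elevations. Let $M$ be minimal in it, and let $\vf$ be generic. The closure of $\Cns(M)$ in $\delta(\vf)$ is a proper flat. By Lemma~\ref{lem:flats} it equals $\Cns(M')$ for some $M'\in L_\vf$. Then $M'\le M$, so $M'=M$. Hence $\Cns(M)$ is a flat of $\delta(\vf)$, and Theorem~\ref{thm:C} applies.
\end{proof}

\section{Characterising liftable paving matroids by counting parameters}\label{sec:paving}

\subsection{The generic Oxley--Wang matroid of a uniform matroid}

Let $n\ge d$. The circuits of $U_{d-1,n}$ are the $d$-subsets of $[n]$. Its realisation space is a dense open subset of $\CC^{(d-1)\times n}$, so its generic realisations are the matrices with algebraically independent entries.

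\begin{theorem}[Crapo~\cite{Crapo85}, Whiteley~\cite{Whiteley}]\label{thm:uniform}
Let $\vf$ be a $(d-1)\times n$ matrix whose entries are algebraically independent over $\QQ$. A family of $d$-subsets of $[n]$ is independent in $\delta(\vf)$ if and only if it is $(1,d-1)$-sparse.
\end{theorem}

\begin{proof}
Independent families are sparse by \eqref{eq:nullity}. For the converse, let $B$ be a minimal dependent family, and put $b=|B|$ and $p=|V(B)|$. We must show that $b>p-d+1$.

Scale the circuit vectors so that $\sum_{c\in B}r_c=0$, and let $R$ be the $b\times p$ matrix that they form on the columns $V(B)$. It has $db$ non-zero entries. Each column sums to zero, and so contains at least two of them. Rescale $R$ to make one entry equal to $1$. In each column, some non-zero entry other than this one is determined by the rest of the column. So the entries of $R$ lie in a field generated by $db-p-1$ numbers.

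The matrix $R$ has rank $b-1$, so its kernel has dimension $p-b+1$. This kernel contains each of the $d-1$ rows of $\vf$, restricted to $V(B)$. These rows have $(d-1)p$ algebraically independent entries, whence
\[
(d-1)p\;\le\;(db-p-1)+(d-1)(p-b+1).
\]
This simplifies to $b\ge p-d+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Since $M$ is paving, $T(M)=U_{d-1,n}$ and $\Cns(M)=\Ccal_d(M)$. By Theorem~\ref{thm:uniform}, the only generic derived matroid of $T(M)$ is $\Sp$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\subsection{Generic realisability and Whiteley's picture theorem}

\begin{lemma}\label{lem:sparse}
Let $E$ be a family of $d$-subsets of $[n]$. If $E$ is $(1,d)$-sparse, then it is a flat of $\Sp$. Otherwise, some $B\subseteq E$ with $|B|\ge2$ spans every $d$-subset of $V(B)$ in $\Sp$.
\end{lemma}

\begin{proof}
Adding one $d$-set to a $(1,d)$-sparse family gives an independent set of $\Sp$. Indeed, a non-empty subfamily $B$ with at most two members always has $|B|\le|V(B)|-d+1$, and a larger one consists of at least two old members and at most one new one. This proves the first claim.

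For the second, let $B\subseteq E$ be minimal subject to not being $(1,d)$-sparse. Then $|B|\ge2$ and $|B|\ge|V(B)|-d+1$, and $B$ is independent by the above. Adding any further $d$-subset of $V(B)$ makes it dependent.
\end{proof}

In a sparse paving matroid of rank $d$, every cocircuit has at least $n-d$ elements. So every hyperplane has at most $d$ elements, and any $d+1$ elements have rank $d$.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The first statement follows from Theorems~\ref{thm:C} and~\ref{thm:uniform}. Let $M$ be sparse paving. If $\Ccal_d(M)$ is $(1,d)$-sparse, then it is a flat by Lemma~\ref{lem:sparse}. If it were a flat without being $(1,d)$-sparse, then by the same lemma it would contain all $d$-subsets of some $(d+1)$-set. That set would have rank $d-1$, which is impossible.
\end{proof}

Now let $([n],E)$ be a $d$-uniform hypergraph with $n\ge d\ge3$. A \emph{generic picture} consists of points $x_1,\ldots,x_n\in\RR^{d-2}$ with algebraically independent coordinates. A \emph{scene} over it consists of points $(x_j,z_j)\in\RR^{d-1}$ such that the points of each hyperedge lie in an affine hyperplane. The scene is \emph{non-trivial} if no hyperplane contains all its points, and \emph{sharp} if distinct hyperedges have distinct hyperplanes.

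\begin{corollary}[Whiteley~\cite{Whiteley}]
A generic picture has a non-trivial scene if and only if $E$ has rank at most $n-d$ in $\Sp$. It has a sharp scene if and only if $E$ is $(1,d)$-sparse.
\end{corollary}

\begin{proof}
Let $\vf$ have columns $(x_j,1)$. Multiplying the columns by new independent transcendentals makes the entries algebraically independent, and only rescales the coordinates of the circuit vectors. So $\delta(\vf)=\Sp$. The scenes correspond to the $z\in\RR^n$ with $E\subseteq F(z)$. The proof of Lemma~\ref{lem:flats} works over $\RR$, and the first claim follows.

If $E$ is $(1,d)$-sparse, Lemma~\ref{lem:sparse} lets us choose $z$ with $F(z)=E$. Should two hyperedges share a hyperplane, $E$ would contain all $d$-subsets of their union, contradicting sparsity. If $E$ is not $(1,d)$-sparse, take $B$ as in Lemma~\ref{lem:sparse}. In every scene the points of $V(B)$ lie in one hyperplane, so no scene is sharp.
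\end{proof}

\section{The Oxley--Wang matroid for maximally intersecting circuits}\label{sec:family}

Let $M$ be a sparse paving matroid of rank $d$ on $[n]$ with maximally intersecting circuits. According to~\cite[Theorem~F]{DLLM}, a set $A$ of $n-d$ circuits is a basis of $\delta M$ exactly when every $B\subsetneq A$ with $|B|\ge2$ satisfies $|B|\le|V(B)|-d$, with strict inequality whenever $V(B)$ contains a non-spanning circuit that is not a member of $B$.

\begin{example}\label{ex:counter}
Let $M$ have rank $3$ on $[6]$, with $123$ as its only non-spanning circuit, and let $A=\{1245,1345,2346\}$. Each circuit in this list contains an element that lies in none of the earlier ones. So $A$ is a basis of $\delta(\vf)$ for every realisation $\vf$. However, $B=\{1245,1345\}$ has $123\subseteq V(B)$ and $|B|=|V(B)|-3$, so the stated condition is not necessary. (The kernel vector built in the proof of~\cite[Lemma~7.3]{DLLM} is supported in $[n]\setminus c$, but need not be supported in $V(B)\setminus c$.)

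The condition also omits the count for $A$ itself: the set $\{2345,2346,2356\}$ satisfies it, but is dependent by \eqref{eq:nullity}.
\end{example}

\begin{example}
Condition (b) of Theorem~\ref{thm:F} does not follow from (a). Let $M$ have rank $4$ on $[8]$, with $1234$ as its only non-spanning circuit. Both $\{12356,12456\}$ and $\{12378,12478\}$ enclose $1234$, yet their union has no overfull subset.
\end{example}

Put $\Ncal=\Cns(M)$, $s=|\Ncal|$ and $m=n-d$. We assume that $m\ge1$, as otherwise there is nothing to prove. Each element of $[n]$ is missed by at most one member of $\Ncal$, and the union of two distinct circuits has rank $d$. In any $\delta(\vf)$, a set $B$ can span $c$ only if $c\subseteq V(B)$. An independent set $B$ that encloses $c$ does span $c$, because its circuit vectors form a basis of the vectors of $\ker\vf$ supported in $V(B)$.

\begin{lemma}\label{lem:param}
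The space $\Gamma_M$ is non-empty and irreducible. It contains a realisation $\vf$ whose kernel is the row space of an $m\times n$ matrix $\wf$ such that $\QQ(\wf)$ has transcendence degree $mn-s$.
\end{lemma}

\begin{proof}
Consider the $m\times n$ matrices in which, for each $c\in\Ncal$, the $m$ columns outside $c$ are dependent. These $s$ blocks of columns are disjoint. So the matrices form a product $\Sigma$ of an affine space with $s$ copies of the irreducible hypersurface of singular $m\times m$ matrices. Thus $\Sigma$ is irreducible of dimension $mn-s$. For each basis $D$ of $M^*$, it contains the matrix that is the identity on $D$ and zero elsewhere. Hence $\Gamma_{M^*}$ is a non-empty open subset of $\Sigma$. Take $\wf$ generic in $\Gamma_{M^*}$, and let the rows of $\vf$ be a basis of $\ker\wf$.

For irreducibility, relabel so that $[d]$ is a basis of $M$. The matrix $(I\,|\,P)$ realises $M$ exactly when $(-P^\top|\,I)$ realises $M^*$. If $\Pi$ is the set of such $P$, then $\Gamma_{M^*}\cong\GL_m\times\Pi$ and $\Gamma_M\cong\GL_d\times\Pi$.
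\end{proof}

Fix $\vf$ and $\wf$ as in Lemma~\ref{lem:param}. The next lemma is the analogue of the count in Theorem~\ref{thm:uniform}.

\begin{lemma}\label{lem:count}
Let $B$ be a circuit of $\delta(\vf)$. Suppose that for every $j\in[n]$, the set $B^j=\{e\in B:j\notin e\}$ spans no member of $\Ncal\setminus B$. Then $B$ is overfull.
\end{lemma}

\begin{proof}
Put $b=|B|\ge2$, $p=|V(B)|$ and $t=|B\cap\Ncal|$. For $e\in B\cup\Ncal$, write $r_e=\mu_e\wf$ with $\mu_e\in\CC^m$ a row vector. Scale the $\mu_e$ with $e\in B$ so that they sum to zero and one of them has a coordinate equal to $1$. Scale each remaining $\mu_e$ to have a coordinate equal to $1$. All these vectors are then defined over a field generated by $m(b-1)-1+(s-t)(m-1)$ numbers.

The $j$-th column $w_j$ of $\wf$ satisfies $\mu_ew_j=0$ whenever $j\notin e$. A spanning circuit misses $m-1$ elements and a non-spanning circuit misses $m$, so we obtain $(b-t)(m-1)+sm$ linear equations on $\wf$. Those on $w_j$ come from $B^j$ and from at most one member of $\Ncal\setminus B$, which $B^j$ does not span. They are therefore independent if $j\in V(B)$, and satisfy exactly one relation if $j\notin V(B)$. Consequently
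\begin{align*}
mn-s&\le\big[m(b-1)-1+(s-t)(m-1)\big]+\big[mn-(b-t)(m-1)-sm+(n-p)\big]\\
&=mn-s+b-p+d-1.
\end{align*}
Hence $b>p-d$, and $V(B)$ has rank $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
The first statement follows from Lemma~\ref{lem:param}. Condition (a) is necessary by \eqref{eq:nullity}. Condition (b) is necessary because disjoint subsets of an independent set cannot span a common non-zero vector.

For sufficiency, Lemma~\ref{lem:generic} allows us to work in $\delta(\vf)$. We show that every circuit $B$ of $\delta(\vf)$ is overfull or has two disjoint subsets enclosing a common member of $\Ncal$. We use induction on $|B\setminus\Ncal|$, and suppose that $B$ is not overfull.

By Lemma~\ref{lem:count}, some $B^j$ spans some $c\in\Ncal\setminus B$. Let $B_1\subseteq B^j$ be a minimal set spanning $c$. As $V(B_1)$ misses $j$, the only member of $\Ncal$ that it contains is $c$. So $B_1\cap\Ncal=\emptyset$, and Lemma~\ref{lem:count} shows that the circuit $B_1\cup\{c\}$ is overfull.

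Choose $f\in B_1$. Since $B$ is a circuit, $B\setminus\{f\}$ still spans $c$; let $B_2\subseteq B\setminus\{f\}$ be a minimal set doing so. We claim that the circuit $B_2\cup\{c\}$ is overfull too. As $f\notin\Ncal$, the induction hypothesis applies to it, so we may assume that it has disjoint subsets $X,Y$ enclosing some $c'\in\Ncal$. Then $X\cup Y$ is dependent and so equals $B_2\cup\{c\}$; say $c\in X$. If $c'=c$, then $Y\cup\{c\}$ is overfull, hence dependent, hence equal to $B_2\cup\{c\}$. If $c'\ne c$, then $V(X)=[n]$, so $|X|=m$ and $|B_2\cup\{c\}|>m$. In both cases the claim holds.

For $i=1,2$, the set $B_i$ is independent, $V(B_i)$ contains $c$, and $B_i\cup\{c\}$ is overfull. Hence $B_i$ encloses $c$, and $|V(B_i)|=|B_i|+d$. It remains to show that $Z=B_1\cap B_2$ is empty. Suppose not. Then $Z$ is a non-empty independent set of spanning circuits. Also $B_1\cup B_2$ is not overfull, being independent or equal to $B$. Therefore
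\[
|Z|+d\le|V(Z)|\le|V(B_1)\cap V(B_2)|=|V(B_1)|+|V(B_2)|-|V(B_1\cup B_2)|\le|Z|+d.
\]
Equality holds throughout, so $Z$ encloses $c$ and hence spans it. Since $f\notin Z$, this contradicts the minimality of $B_1$.
\end{proof}

\end{document}
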